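\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{2^\w}
\newcommand{\NN}{\w^\w}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\nor}{nor}
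\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\act}{act}

\title[Menger sets without perfect subsets]{Menger sets without perfect subsets may all be perfectly meager}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E35, 03E17}
\keywords{Menger, Hurewicz, totally imperfect, perfectly meager, universally meager, creature forcing}

\begin{document}

\begin{abstract}
We prove that it is consistent with ZFC that every Menger set of reals without perfect subsets is universally meager, and thus perfectly meager. This solves a problem of Szewczak, Weiss and Zdomskyy. In our model $\fd=\w_1$, $\non(\cM)=\fc=\w_2$, and every Menger set of cardinality $\fc$ contains a perfect set. The model is obtained by a new creature forcing, which lies between a product and an iteration. We also show that the random model, where these three cardinals have the same values, contains a nonmeager Menger set without perfect subsets.
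\end{abstract}

\maketitle

\section{Introduction}

A \emph{set} with a topological property is here a subspace of a zero-dimensional compact metrizable space, usually of $\Cantor$. A set $X$ is \emph{Menger} if, given open covers $\cU_0,\cU_1,\dotsc$ of $X$, one can select finite families $\cF_n\sub\cU_n$ so that each point of $X$ lies in $\bigcup\cF_n$ for some $n$. If the selection can be made so that each point lies in $\bigcup\cF_n$ for almost all (that is, all but finitely many) $n$, then $X$ is \emph{Hurewicz}. A set is Menger exactly when none of its continuous images in $\NN$ is dominating~\cite{Rec}. Continuous images, closed subsets and countable unions of Menger sets are Menger, and so are their products with compact spaces.

Compact sets have both properties, so the interesting examples are \emph{totally imperfect}: they contain no \emph{Cantor set}, i.e., no copy of $\Cantor$. In ZFC there is a totally imperfect Menger set whose cardinality is the dominating number $\fd$~\cite{BT}. How large can such sets be in the sense of Baire category? A set is \emph{perfectly meager} if its trace on each perfect set $P$ is meager in $P$, and \emph{universally meager} if all its Borel isomorphic images in $\Cantor$ are meager. For the Hurewicz property the answer was given by Just--Miller--Scheepers--Szeptycki~\cite[Theorem~5.5]{JMSS} and sharpened by Zakrzewski~\cite{Zak}:
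\[
\text{totally imperfect Hurewicz}\longrightarrow\text{universally meager}\longrightarrow\text{perfectly meager}.
\]
For the Menger property, a Luzin set shows that these implications may fail. In their work on small sets with large continuous images, Szewczak, Weiss and Zdomskyy asked whether they must fail.

\begin{prob}[{\cite[Problem~5.2]{SWZ}}]\label{prb:main}
Does ZFC prove that some totally imperfect Menger set is not perfectly meager?
\end{prob}

Let $\non(\cM)$ be the least cardinality of a nonmeager subset of $\Cantor$, and let $\cof(\cM)$ be the cofinality of the ideal of meager sets. As noted in~\cite{SWZ}, the set asked for exists if $\fd=\cof(\cM)$. Since $\cof(\cM)=\max\{\fd,\non(\cM)\}$ (see~\cite{BJ}), it exists whenever $\non(\cM)\le\fd$. This covers the Cohen, Hechler, Laver, Mathias, Miller and Sacks models. The closest earlier result is due to Haberl, Szewczak and Zdomskyy~\cite{HSZ1}: in the Sacks model, totally imperfect Menger sets have cardinality at most $\w_1$. That model, however, contains a Luzin set. We obtain the same bound in a model where all sets of cardinality $\w_1$ are meager.

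\begin{thm}\label{thm:main}
It is consistent with ZFC that $\fd=\w_1$, $\non(\cM)=\fc=\w_2$, and every totally imperfect Menger set has cardinality at most $\w_1$. In particular, it is consistent that every totally imperfect Menger set is universally meager.
\end{thm}

Thus the answer to Problem~\ref{prb:main} is negative. The values of the cardinals alone do not give this answer, as we show using the random model (Theorem~\ref{thm:random}).

The idea of the proof is as follows. If points $y_0,y_1,\dotsc$ and their finite modifications avoid a Menger set, then so does every point that copies these points on sufficiently long consecutive intervals. Given a totally imperfect set of cardinality $\w_2$, we find generic points $y_j$ outside it, and then force one of its own elements to copy them. This requires a forcing in which infinitely many generic reals can be made to agree with an earlier one, each on a finite interval, but in which they cannot be made to code one another.

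Our forcing belongs to the theory of creatures of Ros{\l}anowski and Shelah~\cite{RS}. The fusion argument follows the bigness and halving scheme used for products by Kellner--Shelah~\cite{KS} and Fischer--Goldstern--Kellner--Shelah~\cite{FGKS}. We add two ingredients to this scheme: rules that tie a coordinate to earlier ones, and weights that control how many coordinates may be tied. No results on creature forcing are assumed.

\section{Menger sets}

The results of this section hold in ZFC. The first one is folklore.

\begin{lem}\label{lem:cover}
No Cantor set is covered by countably many totally imperfect Menger sets.
\end{lem}

\begin{proof}
Let $X$ be a totally imperfect Menger set and $C$ be a Cantor set. Choose a countable set $Q\sub C\sm X$ dense in $C$, and identify $C\sm Q$ with $\NN$. The Menger set $X\cap C$ is not dominating there, so it misses a set of the form $\{y:y\ge g\}$. Hence some Cantor subset of $C$ misses $X$. Given countably many such sets $X$, we thus obtain a decreasing sequence of Cantor sets whose nonempty intersection misses them all.
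\end{proof}

A map is \emph{nowhere constant} if it is not constant on any nonempty open set.

\begin{lem}\label{lem:avoid}
Let $X\sub\Cantor$ be a totally imperfect Menger set and $f_0,f_1,\dotsc\colon\Cantor\to\Cantor$ be continuous nowhere constant maps. Then there is $\tau\in\Cantor$ such that $f_k(\tau)\notin X$ for all $k$.
\end{lem}

\begin{proof}
The relations $f_k(\tau)=f_k(\tau')$ are closed and nowhere dense in $\Cantor\times\Cantor$. By the Kuratowski--Mycielski theorem~\cite[Theorem~19.1]{Kec}, all the maps $f_k$ are injective on some Cantor set $C$. Each set $C\cap f_k^{-1}[X]$ is homeomorphic to a closed subset of $X$. Apply Lemma~\ref{lem:cover}.
\end{proof}

Let $Z=\prod_{\ell\in\w}Z_\ell$ be a product of nonempty finite sets, and let $K_0\le K_1\le\dotsb$ be positive integers. A point $z\in Z$ \emph{follows} points $y_0,y_1,\dotsc\in Z$ \emph{at rate} $g\in\NN$ if there are numbers $L_0<L_1<\dotsb$ and $j_k<K_{L_k}$ such that, for all $k$,
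\[
L_{k+1}>g(L_k)\quad\text{and}\quad z\rest[L_k,L_{k+1})=y_{j_k}\rest[L_k,L_{k+1}).
\]

\begin{lem}\label{lem:follow}
Let $X\sub Z$ be a Menger set closed under finite modifications, and let $y_0,y_1,\dotsc\in Z\sm X$. Then there is $g\in\NN$ such that no point of $X$ follows $y_0,y_1,\dotsc$ at rate $g$.
\end{lem}

\begin{proof}
Let $F_n$ be the set of all $z\in Z$ for which there are $j<K_n$, $\ell\ge n$ and $j'<K_\ell$ such that $z$ agrees with $y_j$ on $[n,\ell)$ and with $y_{j'}$ on $[\ell,\infty)$. Only finitely many points arise from each $\ell$, and as $\ell\to\infty$ they accumulate only at points that agree on $[n,\infty)$ with some $y_j$, $j<K_n$. Thus $F_n$ is compact. It is disjoint from $X$.

For $z\in X$, let $\Psi(z)(n)$ be the least $\ell$ such that no member of $F_n$ agrees with $z$ below $\ell$. The map $\Psi\colon X\to\NN$ is continuous. Hence there is an increasing $g$ such that for each $z\in X$ we have $\Psi(z)(n)\le g(n)$ for infinitely many $n$.

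Suppose that $z\in X$ follows the points $y_j$ at rate $g$. If $L_k\le n<L_{k+1}$, then $z$ agrees below $L_{k+2}$ with a member of $F_n$. So $\Psi(z)(n)>L_{k+2}>g(L_{k+1})\ge g(n)$. This holds for all $n\ge L_0$, a contradiction.
\end{proof}

\section{The forcing}

In this section and the next, the ground model satisfies the Continuum Hypothesis. We write $q\le p$ when $q$ is stronger than $p$. We define a forcing $\bbP$ and prove the following result.

\begin{thm}\label{thm:forcing}
The forcing $\bbP$ is proper and $\NN$-bounding, and it has the $\w_2$-chain condition. It forces that $\fd=\w_1$ and $\non(\cM)=\fc=\w_2$.
\end{thm}

\subsection{Conditions}

We define natural numbers $P_\ell,K_\ell,W_\ell,R_\ell(i),H_\ell$ by recursion on $\ell$. Put
\[
P_\ell:=\prod_{k<\ell}H_k^{W_k},\qquad K_\ell:=2^{(\ell+1)P_\ell},\qquad W_\ell:=K_\ell^{\ell+1},\qquad R_\ell(0):=W_\ell+1.
\]
By the finite product Ramsey theorem~\cite[Section~5.1]{GRS}, choose $R_\ell(i+1)\ge 2W_\ell R_\ell(i)$ so large that the following holds.
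\begin{quote}
If $m_1,\dotsc,m_s$ are positive integers with sum at most $W_\ell$, and each of the sets $A_1,\dotsc,A_s$ has at least $R_\ell(i+1)$ elements, then every coloring of $\prod_j[A_j]^{m_j}$ with $K_\ell$ colors is constant on $\prod_j[B_j]^{m_j}$ for some sets $B_j\sub A_j$ of size $R_\ell(i)$.
\end{quote}
Finally, put $H_\ell:=R_\ell(K_\ell)$.

A nonnegative function $f$ on an infinite subset of $\w$ is \emph{$K$-small} if, for each $k$, we have $f(\ell)^k\le K_\ell$ for almost all $\ell$ in its domain. We define \emph{$W$-small} functions in the same way. Both classes are closed under sums and products. The functions $\ell$ and $2^{P_\ell}$ are $K$-small, and the function $K_\ell$ is $W$-small.

A \emph{type} is a $W$-small function $m\in\NN$ with $1\le m(\ell)\le W_\ell$ for all $\ell$. There are $\w_1$ types. Assign a type $m_\alpha$ to each \emph{coordinate} $\alpha<\w_2$ so that every type occurs cofinally often. A pair $(\alpha,\ell)\in\w_2\times\w$ is a \emph{slot} at \emph{level} $\ell$. Its possible values are the elements of $[H_\ell]^{m_\alpha(\ell)}$.

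\begin{defn}\label{def:P}
A condition $p\in\bbP$ consists of the following data.
\begin{enumerate}
\item A nonempty countable \emph{support} $S^p\sub\w_2$, and a division of the slots in $S^p\times\w$ into \emph{active} and \emph{passive} ones. The function
\[
\dim_p(\ell):=\sum\{m_\alpha(\ell):(\alpha,\ell)\text{ is active}\}
\]
is $W$-small, and $\dim_p(\ell)\le W_\ell$ for all $\ell$. Let $\act_n(p)$ be the set of all $\alpha\in S^p$ such that $(\alpha,\ell)$ is active for every $\ell\ge n$.

\item For each active slot, a set $A^p_{\alpha,\ell}\sub H_\ell$ with at least $R_\ell(0)$ elements. The slot may take any value in $[A^p_{\alpha,\ell}]^{m_\alpha(\ell)}$. Let $\nor_p(\ell)$ be the largest $i\le K_\ell$ such that all these sets at level $\ell$ have at least $R_\ell(i)$ elements, and let $\mu_n(p):=\min_{\ell\ge n}\nor_p(\ell)$.

\item For each passive slot $(\alpha,\ell)$, a \emph{rule}: a function that gives its value in terms of the values of the active slots $(\beta,k)$ with $\beta<\alpha$ and $k\le\ell$.

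\item A \emph{promise}: an infinite set $E^p\sub\w$ and, for each $n\in E^p$, a number $b^p_n\in\w$ and a \emph{weight} $w^p_n\colon\w_2\to[0,\infty)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $w^p_n$ vanishes outside the finite set $\act_n(p)$;
\item for each $\alpha\in S^p$, we have $w^p_n(\alpha)\ge1$ for almost all $n\in E^p$;
\item the function $n\mapsto\|w^p_n\|:=\sum_\alpha w^p_n(\alpha)$ is $K$-small;
\item for each $k$, we have $\mu_n(p)\ge b^p_n+2^{kP_n}$ for almost all $n\in E^p$.
\end{enumerate}
\end{enumerate}
Let $[p]$ be the compact space of all assignments of values to the slots in $S^p\times\w$ that obey (2) and (3). For $n\in E^p\cap E^q$, put
\[
\delta_n(p,q):=\sum_\alpha\max\{0,\,w^p_n(\alpha)-w^q_n(\alpha)\}.
\]
We let $q\le p$ if the following hold:
\begin{itemize}
\item $S^p\sub S^q$, the passive slots of $p$ are passive in $q$, and $\eta\rest S^p\in[p]$ for all $\eta\in[q]$;
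\item $E^q\sm E^p$ is finite, and $b^q_n\ge b^p_n$ for almost all $n\in E^q$;
\item $\delta_n(p,q)\to0$ as $n\to\infty$ in $E^q$.
\end{itemize}
\end{defn}

This relation is transitive. By (a), (b) and (d), each coordinate of $S^p$ is active at almost all levels, and $\nor_p(\ell)\to\infty$. For a weight $w$ and a set $B\sub\w_2$, we write $w(B):=\sum_{\alpha\in B}w(\alpha)$.

To strengthen a condition, we shall shrink its sets and make some active slots passive, giving them rules with values allowed by (2). The new rules are then substituted into the old ones, which preserves (3). Deleting finitely many elements of $E^p$ gives an equivalent condition. We do this tacitly whenever we make finitely many slots passive.

Any coordinate $\alpha$ can be added to the support. Make it active, with the sets $H_\ell$ and weight $1$, from a sufficiently high level on, and give it constant values below that level.

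Let $\pos(p,n)$ be the set of all assignments of allowed values to the active slots of $p$ at levels below $n$. It has at most $P_n$ elements. For $t\in\pos(p,n)$, let $p\wedge t$ be obtained by making these slots passive, with the constant values given by $t$. The conditions $p\wedge t$, $t\in\pos(p,n)$, are predense below $p$. A generic filter therefore determines a value $\eta(\alpha,\ell)$ for each slot, and $p$ forces that $\dot\eta\rest S^p\in[p]$.

Suppose that $t\in\pos(p,n)$, $r\le p\wedge t$, and $r$ has no active slots below level $n$. Let $p\oplus r$ have the support and the promise of $r$. Its active slots and sets are those of $p$ below level $n$, and those of $r$ from level $n$ on. The passive slots of $p$ keep their rules from $p$, and all other passive slots get their rules from $r$. Then
\[
p\oplus r\le p\quad\text{and}\quad(p\oplus r)\wedge t\le r.
\]

\subsection{The chain condition and homogeneity}

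Two conditions are \emph{isomorphic} if an order isomorphism between their supports preserves types and carries the data of one to the data of the other. A family of pairwise isomorphic conditions is a \emph{$\Delta$-system with root $\Delta$} if $\Delta$ is an initial segment of all the supports, and the remaining parts of the supports lie in pairwise disjoint intervals above $\Delta$. By (3), the members of a $\Delta$-system have the same sets and rules on the root.

\begin{lem}\label{lem:cc}
Every sequence of $\w_2$ conditions has a subsequence of length $\w_2$ which is a $\Delta$-system. Any two members of a $\Delta$-system are compatible.
\end{lem}

\begin{proof}
There are $\w_1$ isomorphism types of conditions, so the first assertion is the usual $\Delta$-system lemma under the Continuum Hypothesis. For the second, take the union of the two conditions, with the pointwise maximum of their weights. The dimension at most doubles, so it is $W$-small and exceeds $W_\ell$ at only finitely many levels. Make all slots at those levels passive.
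\end{proof}

If each condition $p$ comes with a continuous map $[p]\to\Cantor$, an element of $S^p$, or a natural number, we may also require the isomorphisms to preserve these.

\begin{lem}\label{lem:hom}
Let $\mu_n(p)\ge1$, and let $f_\ell\colon[p]\to2$ be continuous for $\ell\ge n$. We can shrink the sets of $p$ at levels $\ge n$, lowering each $\nor_p(\ell)$ by at most $1$, so that each $f_\ell$ depends only on the active slots at levels below $\ell$. With the same promise, the result is a condition stronger than $p$.
\end{lem}

\begin{proof}
Fix $N\ge n$, and take $m>N$ such that $f_n,\dotsc,f_N$ depend only on the levels below $m$. We treat the levels $\ell=m-1,\dotsc,n$ in turn. When we reach $\ell$, the functions $f_j$ with $n\le j\le\min\{\ell,N\}$ depend only on the levels $\le\ell$. Color each assignment to the active slots at level $\ell$ by the function on $\pos(p,\ell)$ that lists the resulting values of these $f_j$. There are at most $2^{(\ell+1)P_\ell}=K_\ell$ colors. Pass to homogeneous sets of size $R_\ell(\nor_p(\ell)-1)$. This yields the required property for $f_n,\dotsc,f_N$.

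There are only finitely many choices at each level, so we can take a cluster point of these shrinkings as $N\to\infty$. Each $f_\ell$ involves finitely many levels, and so the cluster point works for all $\ell$. Lowering the norms by $1$ preserves (d).
\end{proof}

\subsection{Fusion}

\begin{lem}\label{lem:fusion}
Let $M$ be a countable elementary submodel of a sufficiently large fragment of the universe, with $\bbP,p\in M$. Let $D_0,D_1,\dotsc\in M$ be open dense subsets of $\bbP$. Then there is $q\le p$ with the following property: for each $k$ there is $n$ such that every $q\wedge s$, $s\in\pos(q,n)$, is below an element of $D_k\cap M$.
\end{lem}

\begin{proof}
Let $D_k^*$ be the set of all $r$ for which there is $n$ with $r\wedge s\in D_k$ for all $s\in\pos(r,n)$. This set is open, contains $D_k$, and belongs to $M$. If $r\wedge s\in D_k^*$ for all $s\in\pos(r,n)$, then $r\in D_k^*$.

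We construct conditions $p=p_0\ge p_1\ge\dotsb$ in $M$, levels $n_0<n_1<\dotsb$, natural numbers $b_i<c_i$, and finitely supported weights $v_i$. Put $c_{-1}:=0$.

\medskip
\emph{Stage $i$.} Choose a finite set $F_i\sub S^{p_i}$ containing the supports of $v_0,\dotsc,v_{i-1}$. By bookkeeping we arrange that the sets $F_i$ increase to $\bigcup_iS^{p_i}$. Choose $n=n_i\in\bigcap_{h\le i}E^{p_h}$, above the previous levels, so large that the following hold for $w:=w^{p_i}_n$:
\begin{enumerate}[label=(\roman*)]
\item $b^{p_i}_n\ge b^{p_h}_n$ and $\delta_n(p_h,p_i)\le2^{-i}$ for all $h\le i$;
\item $\mu_n(p_i)\ge b^{p_i}_n+c_{i-1}+2^{(2i+2)P_n}$;
\item $w(\alpha)\ge1$ for all $\alpha\in F_i$, and $\bigl(2^{i+1+(i+1)P_n}\|w\|\bigr)^i\le K_n$;
\item $\dim_{p_i}(\ell)^i\le W_\ell$ for all $\ell\ge n$.
\end{enumerate}
List the pairs $(k,t)$ with $k\le i$ and $t\in\pos(p_i,n)$. Their number $N$ is at most $(i+1)P_n$. We define conditions $p_i=q_0\ge q_1\ge\dotsb\ge q_N$ in $M$ and nested intervals $[a_j,a_j']$, starting with
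\[
a_0:=b^{p_i}_n+c_{i-1},\qquad a_0':=a_0+2^{(2i+2)P_n}.
\]
All the conditions $q_j$ will have the same active slots and sets below level $n$. Each will satisfy $\mu_n(q_j)\ge a_j'$ and the bound in (iv).

Let $(k,t)$ be the $j$-th pair, $1\le j\le N$, and let $a$ be the midpoint of $[a_{j-1},a'_{j-1}]$. Ask whether there is $r\le q_{j-1}\wedge t$ in $D_k^*$, with no active slots below level $n$, that satisfies the bound in (iv) and
\[
\mu_n(r)\ge a,\qquad w\bigl(\act_n(q_{j-1})\sm\act_n(r)\bigr)\le2^{-i-j}.
\]
If so, take such an $r$ in $M$, and put $q_j:=q_{j-1}\oplus r$ and $[a_j,a_j']:=[a_{j-1},a]$. In this case we say that $(k,t)$ is \emph{realized at stage $i$}. If not, put $q_j:=q_{j-1}$ and $[a_j,a_j']:=[a,a'_{j-1}]$.

At the end, put $p_{i+1}:=q_N$, $b_i:=a_N$ and $c_i:=a_N'$. Let $v_i$ be equal to $2^{i+N+1}w$ on $\act_n(q_N)$, and to $0$ elsewhere. Then
\begin{equation}\label{eq:stage}
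c_i-b_i\ge2^{(i+1)P_n},\qquad c_i\ge c_{i-1},\qquad w\bigl(\act_n(p_i)\sm\act_n(p_{i+1})\bigr)<2^{-i}.
\end{equation}
In particular, (iii) gives $F_i\sub\act_n(p_{i+1})$ and $v_i\ge1$ on $F_i$.

\medskip
\emph{The limit.} Let $q$ have support $\bigcup_iS^{p_i}$. Below level $n_i$, it has the active slots and sets of $p_i$, and on $S^{p_i}$ it has the rules of $p_i$ there. Put
\[
E^q:=\{n_i:i\in\w\},\qquad b^q_{n_i}:=b_i,\qquad w^q_{n_i}:=v_i.
\]
We check that $q$ is a condition. Its dimension is $W$-small by (iv). The support of $v_i$ lies in $\act_{n_i}(p_{i+1})$ and in all later sets $F_h$, so it lies in $\act_{n_i}(q)$. This is (a). Clauses (b) and (c) follow from (iii). Finally, $\mu_{n_i}(q)\ge c_i$, and so \eqref{eq:stage} gives (d).

For $h\le i$, (i) and \eqref{eq:stage} give $b^q_{n_i}\ge b^{p_h}_{n_i}$ and $\delta_{n_i}(p_h,q)\le2^{1-i}$. Hence $q\le p_h$ for all $h$. If $(k,t)$ is realized at some stage, then $q\wedge t$ is below an element of $D_k^*\cap M$.

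\medskip
\emph{Claim 1. Let $k\le i$ and $t\in\pos(q,n_i)$. Suppose that some $r\le q\wedge t$ in $D_k^*$ has no active slots below level $n_i$ and satisfies $\mu_{n_i}(r)\ge b_i$ and $v_i(\w_2\sm\act_{n_i}(r))\le1$. Then $(k,t)$ is realized at stage $i$.}

Use the notation of stage $i$. Suppose that $(k,t)$ is the $j$-th pair and the answer was negative. Then $r\le q_{j-1}\wedge t$, $\mu_n(r)\ge a_N\ge a_j=a$, and
\[
w\bigl(\act_n(q_{j-1})\sm\act_n(r)\bigr)\le\sum_{j<h\le N}2^{-i-h}+2^{-i-N-1}<2^{-i-j}.
\]
The bound in (iv) fails for $r$ at only finitely many levels. At these levels, make passive all slots of coordinates outside $S^{q_{j-1}}$. Since $w$ vanishes on those coordinates, the resulting condition shows that the answer was positive, a contradiction.

\medskip
\emph{Claim 2. For each $k$ and each $t\in\pos(q,n_k)$, the pair $(k,t)$ is realized at stage $k$.}

Suppose not. For $i\ge k$, call an extension $s\in\pos(q,n_i)$ of $t$ \emph{good} if $q\wedge s\in D_k^*$, and \emph{bad} otherwise. Extensions of a good $s$ are good. By Lemma~\ref{lem:hom}, for each $i\ge k$ we can shrink the sets of $q\wedge t$, lowering the norms by at most $1$, to obtain $q^i$ whose assignments below level $n_i$ are all good or all bad. If they were all good, then $q^i\in D_k^*$ and $\mu_{n_k}(q^i)\ge c_k-1\ge b_k$, contrary to Claim~1. So they are all bad.

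Let $q'$ be a cluster point of the shrinkings $q^i$. It is a condition below $q\wedge t$, and for every $i\ge k$ all its assignments below level $n_i$ are bad. Take $r\le q'$ in $D_k$. Since $r\le q$, there is $i\ge k$ such that
\[
n_i\in E^r,\qquad\mu_{n_i}(r)\ge b^r_{n_i}\ge b_i,\qquad\delta_{n_i}(q,r)\le1.
\]
By (a) for $r$, the last inequality gives $v_i(\w_2\sm\act_{n_i}(r))\le1$. Pick $s'\in\pos(r,n_i)$. It determines a bad $s\in\pos(q,n_i)$ with $r\wedge s'\le q\wedge s$. By Claim~1, applied to $r\wedge s'$, the pair $(k,s)$ is realized at stage $i$. So $s$ is good, a contradiction.

\medskip
By Claim~2, each of the finitely many conditions $q\wedge t$, $t\in\pos(q,n_k)$, is below an element of $D_k^*\cap M$. Any sufficiently large $n$ is then as required for $D_k$.
\end{proof}

We say that $q$ \emph{reads} a name $\dot f$ for an element of $\NN$ if there is a continuous map $\Phi\colon[q]\to\NN$ such that $q\Vdash\dot f=\Phi(\dot\eta\rest S^q)$. Applying Lemma~\ref{lem:fusion} to the sets of conditions deciding $\dot f(k)$, we obtain the following.

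\begin{cor}\label{cor:read}
Every name for an element of $\NN$ is read by a dense set of conditions.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Lemma~\ref{lem:cc} gives the chain condition, and Lemma~\ref{lem:fusion} gives properness. So cardinals are preserved. The spaces $[q]$ are compact, and thus Corollary~\ref{cor:read} shows that $\bbP$ is $\NN$-bounding and forces $\fd=\w_1$. There are only $\w_2$ pairs $(q,\Phi)$, so $\fc\le\w_2$ in the extension.

Consider $\w_1$ names for elements of $\prod_\ell H_\ell$. For each of them, fix a maximal antichain of conditions reading it. Take a coordinate $\alpha$ of constant type $1$ above the supports of all these conditions. Let $\dot f$ be one of the names, let $p$ in its antichain read it by $\Phi$, and let $q\le p$ have $\alpha$ in its support. For $\eta\in[q]$, put $f_\ell(\eta):=1$ if $\eta(\alpha,\ell)=\{\Phi(\eta\rest S^p)(\ell)\}$, and $f_\ell(\eta):=0$ otherwise.

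By Lemma~\ref{lem:hom}, we may assume that for all large $\ell$ the slot $(\alpha,\ell)$ is active and $f_\ell$ does not depend on it. Changing the value of this slot does not change $\eta\rest S^p$, and the slot has at least two values. Hence $f_\ell$ is identically $0$ for all large $\ell$. Thus all the given reals are forced into the meager set
\[
\Bigl\{f\in\prod_\ell H_\ell:\eta(\alpha,\ell)\ne\{f(\ell)\}\text{ for almost all }\ell\Bigr\}.
\]
It follows that $\non(\cM)=\fc=\w_2$.
\end{proof}

\section{Totally imperfect Menger sets in the extension}

\begin{thm}\label{thm:small}
The forcing $\bbP$ forces that every totally imperfect Menger subset of $\Cantor$ has cardinality at most $\w_1$.
\end{thm}

Suppose, throughout this section, that some condition forces that $\dot X\sub\Cantor$ is a totally imperfect Menger set of cardinality $\w_2$. Apply Corollary~\ref{cor:read} and Lemma~\ref{lem:cc} below this condition to the terms of an injective enumeration of $\dot X$, and keep $\w_1$ of the terms. We obtain names $\dot x_\xi$, $\xi<\w_1$, for distinct elements of $\dot X$, and a $\Delta$-system $\{p_\xi:\xi<\w_1\}$ with root $\Delta$, such that $p_\xi$ reads $\dot x_\xi$ and the isomorphisms preserve the reading maps. The sets $U_\xi:=S^{p_\xi}\sm\Delta$ are nonempty, since the points are distinct.

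Let $e_\ell$ be the sum of the numbers $m_\alpha(\ell)$ over all $\alpha\in U_0$ such that $(\alpha,\ell)$ is active in $p_0$. Put $N_\ell:=R_\ell(\nor_{p_0}(\ell))$. Strengthening all the conditions $p_\xi$ in the same way, we may assume that, for some $\ell_0$:
\begin{itemize}
\item there are no active slots below level $\ell_0$, so that $e_\ell=0$ for $\ell<\ell_0$;
\item $e_\ell\ge1$ and $\dim_{p_0}(\ell)+2e_\ell\le W_\ell$ for $\ell\ge\ell_0$;
\item the set of each active slot $(\alpha,\ell)$ with $\alpha\in U_\xi$ has exactly $N_\ell$ elements.
\end{itemize}
We identify each of these sets with $N_\ell$ by the increasing bijection. Let
\[
Z_\ell:=[N_\ell]^{e_\ell},\qquad Z:=\prod_\ell Z_\ell.
\]
A point $z\in Z$ assigns values to the active slots of $U_\xi$, as follows. Cut $z(\ell)$ into consecutive pieces of sizes $m_\alpha(\ell)$, where $\alpha$ runs in increasing order through the coordinates of $U_\xi$ active at level $\ell$. Together with an assignment in $[p_0]\rest\Delta$, this determines a point of $[p_\xi]$. Composing with the reading map, we get a continuous map
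\[
\Phi\colon([p_0]\rest\Delta)\times Z\to\Cantor,
\]
which does not depend on $\xi$.

In a generic extension by a filter containing $p_0$, define
\[
\varphi(z):=\Phi(\eta\rest\Delta,z),\qquad\tX:=\{z\in Z:\varphi(z')\in X\text{ for some finite modification }z'\text{ of }z\}.
\]
The preimage of $X$ under a continuous map defined on $Z$ is homeomorphic to a closed subset of $Z\times X$, so it is Menger. The set $\tX$ is a countable union of such preimages. Hence $\tX$ is a Menger set closed under finite modifications.

The first auxiliary result places a point of $\tX$ in a prescribed product set.

\begin{lem}\label{lem:insert}
Let $r\le p_0$ and $L\ge\ell_0$. Assume that for each $\ell\ge L$ we have $\nor_r(\ell)\ge2$ and $\dim_r(\ell)+e_\ell\le W_\ell$, and that a set $B_\ell\sub N_\ell$ with at least $R_\ell(\nor_r(\ell)-1)$ elements is given. Let $\sigma\in\prod_{\ell<L}Z_\ell$, and let $U_\xi$ be disjoint from $S^r$. Then there are a condition $r'\le r,p_\xi$ and a name $\dot z$ for a point of $Z$ such that:
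\begin{enumerate}
\item $S^{r'}=S^r\cup U_\xi$, and on $S^r$ the slots, sets, rules and weights are those of $r$;
\item $E^{r'}=(E^r\cap E^{p_0})\sm L$, and $\nor_{r'}(\ell)\ge\nor_r(\ell)-2$ for all $\ell$;
\item $\dot z(\ell)$ is a function of the active slots of $U_\xi$ at level $\ell$;
\item $r'$ forces that $\dot z\rest L=\sigma$, $\dot z(\ell)\sub B_\ell$ for $\ell\ge L$, and $\varphi(\dot z)=\dot x_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Add the coordinates of $U_\xi$ to $r$, with the following data. The passive slots of $p_\xi$ keep their rules. Its active slots below level $L$ become passive, with the values given by $\sigma$. For $\ell\ge L$, split $B_\ell$ into consecutive parts of size at least $R_\ell(\nor_r(\ell)-2)$, one for each of the at most $W_\ell$ active slots of $U_\xi$ at level $\ell$. Use these parts, in order, as the sets of these slots, and let $\dot z(\ell)$ be the union of their values.

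For $n\in E^{r'}$, put $b^{r'}_n:=b^r_n$, and let the weight be $w^r_n$ on $S^r$ and $w^{p_\xi}_n$ on $U_\xi$. This defines a condition $r'\le r$. Since $r\le p_0$, the conditions $p_0$ and $p_\xi$ agree on $\Delta$, and $\delta_n(p_\xi,r')\le\delta_n(p_0,r)$, we also have $r'\le p_\xi$. The last assertion in (4) follows from the definition of $\Phi$.
\end{proof}

Next we find generic points outside $\tX$. Let $\gamma$ be a coordinate of type $\ell\mapsto\max\{1,2e_\ell\}$ that lies above all the sets $U_\xi$, $\xi<\w_1$. Let $p^\gamma\le p_0$ be obtained by adding $\gamma$ to the support, active with the sets $N_\ell$ and weight $1$ from level $\ell_0$ on. In an extension by a filter containing $p^\gamma$, define $y_\gamma(\tau)\in Z$ for each $\tau\in\Cantor$ as follows. For $\ell\ge\ell_0$, the set $y_\gamma(\tau)(\ell)$ consists of the $e_\ell$ smallest elements of $\eta(\gamma,\ell)$ if $\tau(\ell)=0$, and of its $e_\ell$ largest elements if $\tau(\ell)=1$.

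\begin{lem}\label{lem:outside}
The condition $p^\gamma$ forces that $y_\gamma(\tau)\notin\tX$ for some $\tau\in\Cantor$.
\end{lem}

\begin{proof}
For $L\in\w$ and $\sigma\in\prod_{\ell<L}Z_\ell$, consider the continuous map
\[
f_\sigma(\tau):=\varphi\bigl(\sigma\cup y_\gamma(\tau)\rest[L,\infty)\bigr).
\]
By Lemma~\ref{lem:avoid}, it suffices to show that all these maps are forced to be nowhere constant.

Suppose that $r\le p^\gamma$ forces some $f_\sigma$ to be constant on a given basic open set. Lengthen $\sigma$, and strengthen $r$ by fixing its slots below the new length $L$. We may then assume that $r$ forces $f_\sigma$ to be constant, that $L\ge\ell_0$ and $\gamma\in\act_L(r)$, and that $\nor_r(\ell)\ge4$ and $\dim_r(\ell)+2e_\ell\le W_\ell$ for $\ell\ge L$.

The equality of the values of $f_\sigma$ at the two constant sequences is a closed condition on $\dot\eta\rest S^r$. It is forced by $r$, so it holds at every point of $[r]$. For $\ell\ge L$, let $T_\ell$ consist of the $e_\ell$ largest elements of $A^r_{\gamma,\ell}$, and let $B_\ell:=A^r_{\gamma,\ell}\sm T_\ell$. Suppose that $z\in Z$, $z\rest L=\sigma$, and $z(\ell)\sub B_\ell$ for $\ell\ge L$. We can give the slots $(\gamma,\ell)$, $\ell\ge L$, the values $z(\ell)\cup T_\ell$ without affecting the coordinates in $\Delta$. Therefore
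\[
\Phi(\zeta,z)=\Phi\bigl(\zeta,\sigma\cup\langle T_\ell:\ell\ge L\rangle\bigr)\quad\text{for all }\zeta\in[r]\rest\Delta.
\]
The right-hand side does not depend on $z$. Apply Lemma~\ref{lem:insert} twice, with these $\sigma$ and $B_\ell$ and with distinct indices $\xi,\xi'$. The resulting condition forces $\dot x_\xi=\dot x_{\xi'}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For each of the $\w_2$ coordinates $\gamma$ as above, choose a name $\dot\tau_\gamma$ witnessing Lemma~\ref{lem:outside} and a condition $q_\gamma\le p^\gamma$ reading it. By Lemma~\ref{lem:hom}, we may assume that, for all $\ell$ from some level on, $\dot\tau_\gamma(\ell)$ depends only on the active slots of $q_\gamma$ below level $\ell$.

By Lemma~\ref{lem:cc}, there are coordinates $\gamma_0,\gamma_1,\dotsc$ such that the conditions $q_j:=q_{\gamma_j}$ form a $\Delta$-system with a root $\Delta'$, and the isomorphisms preserve the coordinates $\gamma_j$ and the level just mentioned. We may assume that
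\[
\gamma_j\in S^{q_j}\sm\Delta'\sub J_j,
\]
where $J_0,J_1,\dotsc$ are pairwise disjoint intervals of ordinals lying above $\Delta'$ and above all the sets $U_\xi$. Write $\dot\tau_j:=\dot\tau_{\gamma_j}$, and let $\dot y_j$ be a name for $y_{\gamma_j}(\dot\tau_j)$.

\medskip
\emph{Step 1: a common extension of the conditions $q_j$.}
Fix $L\ge1$ such that $\gamma_0\in\act_L(q_0)$ and $K_\ell\dim_{q_0}(\ell)\le W_\ell$ for $\ell\ge L$. Take the union of all the conditions $q_j$. Make passive, with constant values, all slots below level $L$, and also all slots $(\alpha,\ell)$ with $\alpha\in J_j$ and $K_\ell\le j$. The dimension at level $\ell$ is now at most $K_\ell\dim_{q_0}(\ell)$, which is $W$-small.

Let $r_0$ be the result, with the promise given by $E^{r_0}:=E^{q_0}\sm L$, $b^{r_0}_n:=b^{q_0}_n$ and
\[
w^{r_0}_n:=\max_{j<n}w^{q_j}_n+\frac1{K_n}\sum_{j<K_n}\mathbf 1_{\{\gamma_j\}}.
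\]
Clauses (a), (b) and (d) are immediate. Clause (c) holds because $\|w^{r_0}_n\|\le n\|w^{q_0}_n\|+1$. Since $\delta_n(q_j,r_0)=0$ for $n>j$, we have $r_0\le q_j$ for all $j$.

Thus $r_0$ forces that no $\dot y_j$ belongs to $\tX$. By Lemma~\ref{lem:follow} and the $\NN$-bounding property, there are $r\le r_0$ and a function $g$ in the ground model such that
\begin{equation}\label{eq:nofollow}
r\Vdash\text{no point of $\tX$ follows $\dot y_0,\dot y_1,\dotsc$ at rate $g$}.
\end{equation}

\medskip
\emph{Step 2: intervals of small weight.}
We have $\delta_n(r_0,r)\le1/2$ for almost all $n\in E^r$. For such $n$, at least $K_n/2$ of the indices $j<K_n$ satisfy $w^r_n(\gamma_j)>0$, and hence $\gamma_j\in\act_n(r)$. After a fixed finite set of indices is discarded, at least $K_n/4$ of them remain when $n$ is large. One of these satisfies
\[
w^r_n(J_j)\le4\|w^r_n\|/K_n,
\]
and by (c) this bound tends to $0$. So we can choose, by recursion, numbers $L_0<L_1<\dotsb$ in $E^r\cap E^{p_0}$ and distinct indices $j_k<K_{L_k}$ such that, for all $k$:
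\begin{itemize}
\item $L_{k+1}>g(L_k)$ and $\gamma_{j_k}\in\act_{L_k}(r)$;
\item $w^r_{L_k}(J_{j_k})\le2^{-k}$, and $w^r_{L_i}(J_{j_k})=0$ for $i<k$.
\end{itemize}
We take $L_0$ so large that the assumptions on $r$ and $L$ in Lemma~\ref{lem:insert} hold for $L=L_0$, and that for all $j$ and all $\ell\ge L_0$, the value $\dot\tau_j(\ell)$ depends only on slots of $q_j$ below level $\ell$.

\medskip
\emph{Step 3: a point of $\tX$ that follows.}
For $\ell\in[L_k,L_{k+1})$, let $T^-_\ell$ and $T^+_\ell$ consist of the $e_\ell$ smallest and the $e_\ell$ largest elements of $A^r_{\gamma_{j_k},\ell}$, respectively. Let $B_\ell$ be the rest of this set. Choose $\xi$ with $U_\xi\cap S^r=\emptyset$. Lemma~\ref{lem:insert}, with an arbitrary $\sigma$, gives a condition $r'\le r$ and a name $\dot z$ such that $r'\Vdash\dot z\in\tX$.

Define $r''$ from $r'$ as follows. For each $k$, make passive all active slots $(\alpha,\ell)$ with $\alpha\in J_{j_k}$ and $\ell<L_{k+1}$. Give them allowed constant values, except that for $\ell\in[L_k,L_{k+1})$ the slot $(\gamma_{j_k},\ell)$ gets the value
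\begin{equation}\label{eq:tie}
\begin{cases}
\dot z(\ell)\cup T^+_\ell&\text{if }\dot\tau_{j_k}(\ell)=0,\\
T^-_\ell\cup\dot z(\ell)&\text{if }\dot\tau_{j_k}(\ell)=1.
\end{cases}
\end{equation}
This value is allowed by $r'$. We check, by induction on $\ell$, that \eqref{eq:tie} is a rule in the sense of Definition~\ref{def:P}(3). The set $\dot z(\ell)$ is a function of active slots of $U_\xi$ at level $\ell$, and $U_\xi$ lies below $\gamma_{j_k}$. The bit $\dot\tau_{j_k}(\ell)$ is determined by slots of $\Delta'\cup J_{j_k}$ at levels below $\ell$. By the inductive hypothesis, each of these slots is a function of active slots of $r''$ whose coordinates and levels are no larger than its own. The interval $J_{j_k}$ has no active slots below level $L_{k+1}$. Hence all the active slots involved have coordinates below $J_{j_k}$, and so below $\gamma_{j_k}$.

Put $E^{r''}:=\{L_k:k\in\w\}$ and $b^{r''}_{L_k}:=b^{r'}_{L_k}$. Let $w^{r''}_{L_k}$ be $0$ on $J_{j_k}$, and equal to $w^{r'}_{L_k}$ elsewhere. By Step~2, this weight also vanishes on $J_{j_i}$ for $i>k$. For $i<k$, the coordinates in $J_{j_i}$ were changed only below level $L_k$. So (a) holds. Each coordinate lies in at most one of the intervals, so (b) holds, and (c) and (d) are inherited from $r'$. Moreover, $\delta_{L_k}(r',r'')\le2^{-k}$. Thus $r''$ is a condition stronger than $r'$.

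By \eqref{eq:tie}, the condition $r''$ forces that $\dot y_{j_k}(\ell)=\dot z(\ell)$ for all $k$ and all $\ell\in[L_k,L_{k+1})$. So it forces that the point $\dot z\in\tX$ follows $\dot y_0,\dot y_1,\dotsc$ at rate $g$. This contradicts \eqref{eq:nofollow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Force with $\bbP$ over a model of the Continuum Hypothesis, and apply Theorems~\ref{thm:forcing} and~\ref{thm:small}. Every set of cardinality smaller than $\non(\cM)$ is universally meager.
\end{proof}

\section{More consequences}

\subsection{On the problem of Szewczak, Weiss and Zdomskyy}

Under the Continuum Hypothesis there is a Luzin set, which is Menger, totally imperfect and nonmeager. Together with Theorem~\ref{thm:main}, this gives the following.

\begin{cor}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item Every totally imperfect Menger set is perfectly meager.
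\item Every totally imperfect Menger set is universally meager.
\item Every nonmeager Menger subset of $\Cantor$ contains a perfect set.
\end{enumerate}
\end{cor}

The second part of~\cite[Problem~5.2]{SWZ} asks for a ZFC example of a perfectly meager set that is not Menger. Haberl, Szewczak and Zdomskyy~\cite{HSZ2} showed that there is none in the Miller model. So both parts of that problem have negative answers.

\subsection{Large continuous images}

By~\cite[Theorems~2.1 and~3.1]{SWZ}, each of the assumptions $\cov(\cN)=\fb=\fc$ and $\cov(\cM)=\fc$ yields a totally imperfect Menger set that maps continuously onto $\Cantor$. Grzegorek~\cite{Grz} constructed, in ZFC, a universally meager set of cardinality $\non(\cM)$. In our model neither kind of large set can be both totally imperfect and Menger.

\begin{cor}
It is consistent with $\non(\cM)=\fc$ that no totally imperfect Menger set maps onto $\Cantor$, and that no perfectly meager set of cardinality $\non(\cM)$ is Menger.
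\end{cor}

\subsection{The random model}

The usual model of $\fd<\non(\cM)$ is obtained by adding $\w_2$ random reals, with the measure algebra, to a model of the Continuum Hypothesis. There $\fd=\w_1$ and $\non(\cM)=\fc=\w_2$~\cite{BJ}, as in Theorem~\ref{thm:main}. The first half of the next proof adapts the method of~\cite[Theorem~2.1]{SWZ}.

\begin{thm}\label{thm:random}
In the random model there is a nonmeager totally imperfect Menger set.
\end{thm}

\begin{proof}
Let $r_\alpha$, $\alpha<\w_2$, be the generic reals. Fix in the ground model $V$ a partition of $\w_2$ into sets of cardinality $\w_1$. In the extension, index its pieces as $I_x$, $x\in\Cantor$. For each $x$, take a countable set $C_x\in V$ with $x\in V[\langle r_\alpha:\alpha\in C_x\rangle]$. Put
\[
S:=\{(x,r_\alpha):x\in\Cantor,\ \alpha\in I_x\sm C_x\}.
\]
Let $B\sub\Cantor\times\Cantor$ be a Borel set with null vertical sections, coded using a countable set $C\in V$ of coordinates. If $(x,r_\alpha)\in S\cap B$, then $\alpha\in C$. So $S\cap B$ is countable. Every Cantor set in the square contains a Cantor set with null vertical sections, and thus $S$ is totally imperfect.

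By the Borel--Cantelli lemma, each vertical section of $S$ has outer measure $1$. Hence all vertical sections of a $G_\delta$-set $G\supseteq S$ have measure $1$. By~\cite[Corollary~2.8]{SWZ}, such a set $G$ contains a $\sigma$-compact set $F$ whose vertical sections all have measure $1$. Then $S\sm F$ is countable, so there is a $\sigma$-compact set between $S$ and $G$. By~\cite[Theorem~5.7]{JMSS}, the set $S$ is Hurewicz.

Identify $\Cantor$ with $\mathcal P(\w)$, and let $\Fin$ be the family of finite sets. Fix a dominating sequence $\langle d_\xi:\xi<\w_1\rangle$, increasing modulo finite, with $d_\xi(n)>n$ for all $n$. Choose disjoint infinite sets $a_\xi,a_\xi'\sub\w$ such that infinitely many of the intervals $[n,d_\xi(n))$ are contained in $a_\xi$, and infinitely many are disjoint from $a_\xi\cup a_\xi'$. Let $X_\xi\sub\mathcal P(a_\xi\cup a_\xi')$ be a copy of $S$ that projects onto $\mathcal P(a_\xi)$, and put
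\[
X:=\Fin\cup\bigcup_{\xi<\w_1}X_\xi.
\]
If $U\supseteq\Fin$ is open, then by compactness there is $g$ such that, for each $n$, all sets disjoint from $[n,g(n))$ belong to $U$. So $U$ contains all but countably many of the sets $X_\xi$. It follows that $X$ is Menger. It also follows that a Cantor subset of $X\sm\Fin$ would be covered by countably many sets $X_\xi$. By Lemma~\ref{lem:cover}, the set $X$ is totally imperfect.

For every meager set there are a point $x$ and a partition of $\w$ into intervals such that no member of the meager set agrees with $x$ on infinitely many of these intervals~\cite[Theorem~2.2.4]{BJ}. Some $a_\xi$ contains infinitely many of the intervals, and some point of $X_\xi$ agrees with $x$ on $a_\xi$. Hence $X$ is not meager.
\end{proof}

\section{Comments and open problems}

\subsection{Measure}

Our argument bounds the cardinality of totally imperfect Menger sets. It says nothing about the measure of those of cardinality $\w_1$.

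\begin{prob}
Is it consistent that every totally imperfect Menger subset of $\Cantor$ is both meager and null?
\end{prob}

\subsection{Larger continuum}

The proof of the chain condition needs the root of a $\Delta$-system to lie below the other coordinates. This is why the construction has length $\w_2$.

\begin{prob}
Is it consistent with $\fc>\w_2$ that every totally imperfect Menger set is perfectly meager?
\end{prob}

\end{document}
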